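\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Mr}{M_\mathrm{red}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{How fast can two clusters fall together\\ in Modified Gravity (MOG)?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the interaction of two heavy bodies from the acceleration law of modified gravity (MOG), in which the range of a repulsive vector force grows as the square root of the source mass. Within a broad class of local theories, this law fixes the static vector field equation uniquely. For the resulting nonlinear equation we prove explicit upper and lower bounds on the two-body energy at all separations and mass ratios, and we find the exact range of the two-body repulsion. With the masses previously adopted for the Bullet Cluster, a fall from infinity to 4.6~Mpc gives between 1,500 and 1,630~km/s, less than half the value obtained from an ad hoc two-body formula. Whole-cluster gas masses give 2,990--3,850~km/s, but at most 2,570~km/s for an isolated pair in the time available since the Big Bang.
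\end{abstract}

The two components of the Bullet Cluster 1E0657-56 appear to have approached each other unusually fast. Mastropietro and Burkert \cite{MB} needed about 3,000~km/s at a separation of roughly 5~Mpc to reproduce the X-ray data, a speed that is very improbable in the $\Lambda$CDM model \cite{LK}. Later simulations with heavier halos favor 2,800~km/s at 2.8~Mpc, which that model can accommodate \cite{LF}.

A theory without dark matter has to generate such speeds from the baryons alone. Moffat's scalar-tensor-vector gravity (STVG or MOG \cite{STVG}) has been fitted to the lensing map of the cluster \cite{BM,IM}, and its prediction for the infall was examined by Moffat and Toth \cite{MT}. Adding two one-body fields, they found 1,620~km/s at 4.6~Mpc. They then conjectured that each body multiplies both the coupling strength and the vector range of the other by about 20. This raised the estimate to 3,300~km/s, a figure they regarded as qualitative.

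To our knowledge, the nonlinear two-body problem has remained open. The weak-field treatment of Moffat and Rahvar \cite{MR} holds the range fixed, which makes the theory linear, and a recent study of cluster pairs \cite{kSZ} again adds one-body accelerations. A range that depends on the source mass \cite{MT09} is incompatible with superposition. In the related theory of Bekenstein and Milgrom \cite{AQUAL}, the sign of the force between point masses and its limiting forms are known \cite{Mil97,Mil02}, and the intermediate regime has been described by an interpolation formula \cite{ZLB}.

We shall recover the field equation from the one-body law, and then enclose its two-body energy between two Yukawa potentials without linearizing. We treat the clusters as slowly moving point masses, as in \cite{MT}.

The baryonic masses used in \cite{MT} are $M_1=3.9\times10^{13}~M_\odot$ and $M_2=3.2\times10^{13}~M_\odot$. They derive from lensing masses within 250~kpc of the two centers \cite{Bradac}, and so omit most of the matter that took part in the fall. The fit in \cite{BM} gives the whole main cluster a gas mass of $3.9\times10^{14}~M_\odot$. We therefore also consider this value, with a companion 15 or 6 times lighter. These ratios bracket those of \cite{MB,LF}.

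A test particle at distance $r$ from a mass $M$ has the MOG acceleration \cite{MT09}
\begin{equation}
a=\frac{G_NM}{r^2}\left[1+\alpha-\alpha\left(1+\frac{r}{r_0}\right)e^{-r/r_0}\right],
\qquad r_0=\frac{\sqrt{M/M_\odot}}{6250}~\mathrm{kpc}.
\label{law}
\end{equation}
For the masses above, $\alpha$ is within 1\% of its large-mass limit of 19. We work throughout with this limiting form of the law, in which $\alpha$ is constant. The acceleration then consists of a Newtonian attraction with coupling $(1+\alpha)G_N$, carried by the metric, and a repulsion with potential
\begin{equation}
\Phi_M(r)=\alpha G_NM\,\frac{e^{-r/r_0}}{r},
\label{Phi}
\end{equation}
carried by the vector field. The acceleration $a_0=G_NM/r_0^2$ is the same for all sources. The repulsion is thus an increasing function of the Newtonian field strength $s=G_NM/r^2$ alone (compare \cite{GM}):
\begin{equation}
-\Phi_M'=P(s)=\alpha s(1+\xi)e^{-\xi},\qquad \xi=\sqrt{a_0/s}=r/r_0 .
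\label{P}
\end{equation}

To go beyond one body, we keep the Newtonian attraction and assume that the static vector potential $\phi\ge0$ has a local Lagrangian $L(\phi,p)$, where $p=|\nabla\phi|$. The vector energy of a matter distribution $\rho$ is
\begin{equation}
E[\rho]=\sup_\phi\int\left[\rho\phi-\frac{L(\phi,|\nabla\phi|)}{4\pi G_N}\right]d^3y ,
\label{E}
\end{equation}
the supremum being over Lipschitz functions of compact support. We require that $L$ be continuous, twice continuously differentiable for $\phi\ge0$ and $p>0$, and nondecreasing in each argument. We also require $L(0,0)=0$ and the Maxwell limit $L(0,p)\sim p^2/2\alpha$ as $p\to\infty$. The Proca Lagrangian $(p^2+\mu^2\phi^2)/2\alpha$ of STVG has these properties, and keeps them if a smooth, increasing self-interaction is added.

Exactly one such Lagrangian has (\ref{Phi}) as its point-source solution for every $M$. To see this, write the radial field equation as
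\begin{equation}
(r^2L_p)'=-r^2L_\phi,\qquad \lim_{r\to0}r^2L_p=G_NM .
\label{radial}
\end{equation}
Let $s(p)$ be the inverse of $P$, and let $L_0(p)=\int_0^ps(p')\,dp'$, which satisfies (\ref{radial}). Every pair of positive values $(\phi,p)$ occurs in one of the solutions (\ref{Phi}), since $p$ fixes $\xi$ and $\phi=\alpha a_0r_0e^{-\xi}/\xi$ then fixes $M$. As $L_\phi\ge0$, Eq.~(\ref{radial}) gives $0\le L_p\le s(p)$ everywhere. It also gives $(pL_p-L)'=-2pL_p/r\le0$. Since $pL_p-L$ vanishes as $r\to\infty$, we have $L\le pL_p\le p\,s(p)$. Hence $L(\phi,0)=0$, and integrating $L_p\le s(p)$ shows that $L\le L_0$.

For the reverse inequality, we expand (\ref{radial}):
\[
2L_p+\xi\frac{dp}{d\xi}L_{pp}=r\,(pL_{p\phi}-L_\phi).
\]
When $M\to0$ at fixed $\xi$, both $r$ and $\phi$ tend to zero. It follows that $\xi^2L_p(0,p)$ is constant, so $L(0,p)$ is a multiple of $L_0(p)$. The Maxwell limit makes the multiple equal to 1. Therefore $L(\phi,p)\ge L(0,p)=L_0(p)$, and $L=L_0$. The field equation must be
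\begin{equation}
\nabla\cdot\left[s(|\nabla\phi|)\,\frac{\nabla\phi}{|\nabla\phi|}\right]=-4\pi G_N\rho .
\label{field}
\end{equation}
This has the Bekenstein--Milgrom form, with a repulsive sign. The finite range comes entirely from the nonlinearity.

It costs nothing to treat a general response $P$: any continuous, nondecreasing function with $0\le P(s)\le\mathrm{const}\times s$. Writing $b=\sqrt{G_NM/s}$ and $z_+=\max(z,0)$, we define
\begin{align}
h(\sigma)&=\int_0^\sigma P(s)\,ds=\int(\sigma-s)_+\,dP(s),\qquad
L(p)=\sup_{\sigma\ge0}\,[\sigma p-h(\sigma)],\label{legendre}\\
\Phi_M(r)&=\int_r^\infty P(G_NM/b^2)\,db=\int(b-r)_+\,dP(s).\label{PhiP}
\end{align}
For the response (\ref{P}), these reproduce $L_0$ and (\ref{Phi}). We make the self-energies of point masses finite by replacing $P(s)$ with $P(\min(s,S))$, and remove the cutoff $S$ afterwards.

Now place masses $M_i=m_iM$ at points $\mathbf{x}_i$ a distance $r$ apart, with $m_1+m_2=1$. From here on, $M$ is the total mass, $r_0$ is the range belonging to it, and $\Mr=m_1m_2M$. The quantity we need is $U(r)$, the vector energy of the pair less that of the two bodies in isolation. It involves the number
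\begin{equation}
\gamma=\frac23\,\frac{1-m_1^{3/2}-m_2^{3/2}}{m_1m_2}
=\frac23\left[\frac1{1+\sqrt{m_1}}+\frac1{1+\sqrt{m_2}}\right].
\label{gamma}
\end{equation}
The same combination of masses occurs in Milgrom's low-acceleration force \cite{Mil97}. We have $\gamma\le1$, because $1/(1+\sqrt{m_i})\le1-\sqrt{m_i}/2$ and $\sqrt{m_1}+\sqrt{m_2}\ge1$.

We first bound $U$ from below, using trial potentials $\phi=\int u_s\,dP(s)$ with $|\nabla u_s|\le1$. Since $\sigma|\nabla u_s|-(\sigma-s)_+\le s|\nabla u_s|$, Eq.~(\ref{legendre}) gives $L(|\nabla\phi|)\le\int s|\nabla u_s|\,dP(s)$. Thus
\begin{equation}
E\ge\int J_s\,dP(s),\qquad
J_s=\sum_iM_iu_s(\mathbf{x}_i)-\frac{M}{4\pi b^2}\int|\nabla u_s|\,d^3y .
\label{J}
\end{equation}
(To keep the support compact, set $u_s=0$ for $s<\delta$ and let $\delta\to0$.) For a single mass $M$ at the origin, the cone $u_s=(b-|\mathbf{y}|)_+$ has $J_s=\frac23Mb$. This choice is optimal. Indeed, with $\sigma=G_NM/|\mathbf{y}|^2$, Gauss's theorem and (\ref{legendre}) give $4\pi G_NM\phi(0)\le\int\sigma|\nabla\phi|\le\int[L+h(\sigma)]$ for every $\phi$, so that
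\begin{equation}
E\le\frac1{4\pi G_N}\int h(\sigma)\,d^3y
=\frac1{3G_N}\int P(s)\,b^3\,ds=\frac23M\int b\,dP(s).
\label{self}
\end{equation}
The two isolated bodies together therefore have energy $\int J_s^0\,dP(s)$, where
\[
J_s^0=\tfrac23Mb\,(m_1^{3/2}+m_2^{3/2})=\tfrac23Mb-\gamma\Mr b .
\]

For the pair we take $u_s=\max_i(\ell_i-|\mathbf{y}-\mathbf{x}_i|)_+$. Then $u_s(\mathbf{x}_i)\ge\ell_i$, and $\int|\nabla u_s|$ is the volume of the union of two balls of radii $\ell_i$. The choice $\ell_i=b\sqrt{m_i}$ always gives $J_s\ge J_s^0$. For $b\ge r/\gamma$, and hence $b\ge r$, we do better with $\ell_1=b-m_2r$ and $\ell_2=b-m_1r$. Measure $z$ from the center of mass toward the second body. The cross section of the union at $|z|\le b$ has area
\[
\pi\left[b^2-z^2-2r\min\{m_2(b+z),\,m_1(b-z)\}\right],
\]
an expression that is nonnegative because $b\ge r$. The volume is thus $\frac43\pi b^3-4\pi m_1m_2rb^2$. As $\sum_iM_i\ell_i=Mb-2\Mr r$, we obtain
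\[
J_s\ge\tfrac23Mb-\Mr r=J_s^0+\gamma\Mr\,(b-r/\gamma).
\]
Integration with the help of (\ref{PhiP}) yields
\begin{equation}
U(r)\ge\gamma\Mr\,\Phi_M(r/\gamma).
\label{lower}
\end{equation}

The upper bound involves a second number, which is geometric. Two disjoint balls of radii $\sqrt{m_1}$ and $\sqrt{m_2}$ have total area $4\pi$. Call the distance $d$ between their centers {\em bridged} if some bounded set containing both balls has boundary area less than $4\pi$, and let $k$ be the supremum of the bridged distances. We compute $k$ below. Our argument combines its defining property with the level-set method of Talenti \cite{Talenti}.

Fix $d>k$ and put $R=r/d$. Let $B$ be the union of the balls $B_i$ of radii $R\sqrt{m_i}$ about the points $\mathbf{x}_i$. Its area is $4\pi R^2$, and no bounded set containing it has a smaller boundary. In (\ref{E}) we may take $\phi$ smooth, because $L$ is convex and smoothing does not increase $\int L$. For $t>0$, let $\Omega_t=\{\phi\ge t\}$. Let $R_t$ be the larger of $R$ and the radius of a ball with the volume of $\Omega_t\cup B$. Define
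\[
\sigma(\mathbf{y})=
\begin{cases}
G_NM_i/|\mathbf{y}-\mathbf{x}_i|^2&\text{in }B_i,\\
G_NM/R^2_{\phi(\mathbf{y})}&\text{outside }B\text{, where }\phi>0,\\
0&\text{elsewhere.}
\end{cases}
\]
For almost every $t$, the surface $\partial\Omega_t$ is smooth, misses the $\mathbf{x}_i$, and meets $\partial B$ in a set of zero area. The choice of $d$ and the isoperimetric inequality then give
\[
|\partial\Omega_t\setminus B|+|\partial B\setminus\Omega_t|\ge4\pi R_t^2 ,
\]
where bars denote area. With $A_t=|\partial B\cap\Omega_t|\le4\pi R^2$, it follows that
\[
|\partial\Omega_t\setminus B|\ge4\pi(R_t^2-R^2)+A_t\ge A_tR_t^2/R^2 .
\]
The integral of $\sigma$ over $\partial\Omega_t\setminus B$ is therefore at least $A_tG_NM/R^2$. On the sphere $\partial B_i$, the Newtonian field of $M_i$ has strength $G_NM/R^2$. Applying Gauss's theorem to that field in $\Omega_t\cap B_i$ and summing over $i$, we get
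\[
4\pi G_N\sum_{\mathbf{x}_i\in\Omega_t}M_i
\le\int_{\partial\Omega_t\cap B}\sigma\,dA+\frac{G_NM}{R^2}A_t
\le\int_{\partial\Omega_t}\sigma\,dA .
\]
We integrate over $t$, using the coarea formula and (\ref{legendre}):
\[
4\pi G_N\sum_iM_i\phi(\mathbf{x}_i)\le\int\sigma|\nabla\phi|\,d^3y
\le\int L\,d^3y+\int P(s)\operatorname{Vol}\{\sigma>s\}\,ds .
\]

For $b\le R$, the set $\{\sigma>s\}$ consists of two balls of radii $b\sqrt{m_i}$, exactly as for isolated bodies. For $b>R$, it lies in the union of $B$ and the nested sets $\Omega_t$ with $R_t<b$, so its volume is at most $\frac43\pi b^3$. These estimates do not depend on $\phi$. Subtracting the one-body energies (\ref{self}) leaves
\[
U(r)\le\frac{1-m_1^{3/2}-m_2^{3/2}}{3G_N}\int_{b>R}P(s)\,b^3\,ds=\gamma\Mr\,\Phi_M(R).
\]
Letting $d\to k$, we conclude that
\begin{equation}
U(r)\le\gamma\Mr\,\Phi_M(r/k).
\label{upper}
\end{equation}

The cutoff can now be removed. For two responses $P$ and $Q$, Eq.~(\ref{legendre}) implies $L_{P+Q}(|\mathbf{p}+\mathbf{q}|)\le L_P(|\mathbf{p}|)+L_Q(|\mathbf{q}|)$. Adding trial potentials then gives $E_{P+Q}\ge E_P+E_Q$. The one-body energies are linear in the response, so
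\begin{equation}
U_{P+Q}\ge U_P+U_Q .
\label{super}
\end{equation}
Raising $S$ adds a response, whose $U$ is nonnegative by (\ref{lower}). Hence $U$ increases with $S$, and by (\ref{upper}) it has a finite limit, which obeys (\ref{lower})--(\ref{super}). For MOG, the result is
\begin{equation}
\boxed{\;\gamma^2\,e^{-r/(\gamma r_0)}\;\le\;\frac{r\,U(r)}{\alpha G_NM_1M_2}\;\le\;\gamma k\,e^{-r/(kr_0)}\;}
\label{main}
\end{equation}
at every separation and for every mass ratio.

We turn to the value of $k$. Bridged distances exist: across a sufficiently narrow gap, a tube of radius $\epsilon$ adds an area of order $\epsilon^3$ and covers an area of at least $2\pi\epsilon^2$. Among the sets of least boundary area containing a smooth, bounded body there is a unique largest one. Its boundary is of class $C^{1,1}$, and is a smooth minimal surface wherever it leaves the body \cite[Section~1]{HI}. (The bridging of two spheres appears in \cite{HI} as an example of a jump in inverse mean curvature flow. Moser \cite{Moser} related that flow to the $p$-Laplace equation.)

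For two balls, uniqueness makes this set axisymmetric. Its free boundary pieces are then catenoids, since a plane normal to the axis cannot touch a sphere along a circle. Parametrize a catenoid by its radius $w\cosh t$ at height $wt$. The sphere that touches it along the circle $t$ has radius $w\cosh^2t$ and is centered at height $w(t+\sinh t\cosh t)$. This height increases strictly with $t$, so every free piece runs from the lower sphere to the upper one. At a bridged distance, the surface therefore consists of two spherical caps and one catenoid, $-t_1\le t\le t_2$, with
\begin{equation}
w=\sqrt{m_1}\sech^2t_1=\sqrt{m_2}\sech^2t_2,\qquad
d=\sum_i\sqrt{m_i}\,(t_i\sech^2t_i+\tanh t_i).
\label{cat}
\end{equation}
The catenoid has area $\pi w^2\sum_i(t_i+\sinh t_i\cosh t_i)$, and it replaces caps of area $2\pi w^2e^{-t_i}\cosh^3t_i$. The total area is $4\pi+\pi w^2F/4$, where
\begin{equation}
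F=f(t_1)+f(t_2),\qquad f(t)=4t-3-4e^{-2t}-e^{-4t}.
\label{F}
\end{equation}

Equation (\ref{cat}) shows that $k$ is finite. Take $m_1\ge m_2$, so that $t_1\ge|t_2|$, and let $d\to k$ through bridged values. The parameters stay bounded, since $t_2\to+\infty$ would make $F$ positive and $t_2\to-\infty$ would give $d\to\sqrt{m_1}-\sqrt{m_2}$. A limiting surface thus exists at $d=k$, with $F\le0$. If $F$ were negative, a slightly thickened copy would bridge a distance greater than $k$. Hence {\em $k$ is the value of $d$ in (\ref{cat}) at which $F=0$}. This root is unique. For equal masses $t_1=t_2$ and $f$ is increasing. Otherwise $|dt_1/dt_2|=|\tanh t_2|/\tanh t_1<1$, and $f'=4(1+e^{-2t})^2$ is positive and decreasing, so $dF/dt_2>0$.

As $m_2\to0$, both $\gamma$ and $k$ tend to 1, and the two sides of (\ref{main}) close on the test-particle law. For equal masses, $t_1=t_2=0.916$, $\gamma=0.781$ and $k=1.640$.

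The exponent in the upper bound is exact. Let $d$ be bridged, and again put $R=r/d$. Thickening the bridging set and smoothing its indicator function gives a function $\chi\ge0$ that equals 1 near the balls of radii $\sqrt{m_i}$ and has $\int|\nabla\chi|<4\pi$. For $R\le b\le(1+\eta)R$, with $\eta>0$ small, use in (\ref{J})
\[
u_s=\sum_i(b\sqrt{m_i}-|\mathbf{y}-\mathbf{x}_i|)_++\frac{R\,\chi(\mathbf{y}/R)}{\max|\nabla\chi|}.
\]
The three gradients have disjoint supports, so $|\nabla u_s|\le1$. Also, $J_s\ge J_s^0+cMR$, where $c=(1-\frac1{4\pi}\int|\nabla\chi|)/\max|\nabla\chi|>0$. For all other $b$ we use the cones with $J_s\ge J_s^0$. Then
\[
U(r)\ge cMR\left[P\!\left(\frac{G_NM}{R^2}\right)-P\!\left(\frac{G_NM}{(1+\eta)^2R^2}\right)\right].
\]
By (\ref{P}), the logarithm of the right-hand side is $-r/(d\,r_0)+O(\ln r)$. Taking $d$ arbitrarily close to $k$ and comparing with (\ref{main}), we find
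\begin{equation}
\lim_{r\to\infty}\frac{\ln U(r)}{r}=-\frac1{kr_0}.
\label{range}
\end{equation}

A second heavy body does lengthen the range of the repulsion, as Moffat and Toth anticipated. For equal masses, however, the range is $\sqrt2\,k=2.32$ times that of either body, where their rule gives 20. The coupling at large distances remains $20\,G_N$, where their rule gives nearly $400\,G_N$.

The lower bound also controls the force. For $\lambda>1$, rescaling lengths in (\ref{E}) gives $U_P(\lambda r)=U_{P_\lambda}(r)$, with $P_\lambda(s)=\lambda P(s/\lambda^2)$. The difference $P-P_\lambda$ has the one-body potential $\Phi_M(r)-\Phi_M(\lambda r)$. This is convex in $r$, because $r^2\Phi_M''=\alpha G_NM(2+2\xi+\xi^2)e^{-\xi}/r$ decreases. Thus $P-P_\lambda$ is nondecreasing, and is itself a response. Equations (\ref{super}) and (\ref{lower}) now give
\begin{equation}
U(r)-U(\lambda r)\ge U_{P-P_\lambda}(r)\ge\gamma\Mr\left[\Phi_M(r/\gamma)-\Phi_M(\lambda r/\gamma)\right].
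\label{force}
\end{equation}

We can now return to the Bullet Cluster. The potential energy of the pair is $U(r)-(1+\alpha)G_NM_1M_2/r$. By (\ref{main}), the relative velocity $v_\infty$ after a fall from rest at infinity satisfies
\begin{equation}
1+\alpha-\alpha\gamma k\,e^{-r/(kr_0)}\le\frac{r\,v_\infty^2}{2G_NM}\le1+\alpha-\alpha\gamma^2e^{-r/(\gamma r_0)} .
\label{vinf}
\end{equation}
Table~\ref{tab} lists the values at 4.6~Mpc. The masses of \cite{MT} give 1,500--1,630~km/s. The whole-cluster masses give about 3,000~km/s or more, with no change to the acceleration law.

\begin{table}[ht]
\centering\small
\begin{tabular}{cccccccc}
\hline
$M_1,\ M_2$&$r_0$&$\gamma$&$t_1,\ t_2$&$k$&$v_\infty$&$r_*$&$v$\\
($10^{13}M_\odot$)&(Mpc)&&&&(km/s)&(Mpc)&(km/s)\\
\hline
3.9, 3.2&1.348&0.782&0.951, 0.883&1.638&1,500--1,630&$<5.12$&$<520$\\
39, 2.6&3.263&0.872&1.440, 0.510&1.363&3,050--3,660&$<8.88$&$<2{,}360$\\
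39, 6.5&3.413&0.830&1.251, 0.634&1.486&2,990--3,850&$<9.23$&$<2{,}570$\\
\hline
\end{tabular}
\caption{Infall velocities at 4.6~Mpc for $\alpha=19$, with bounds rounded outward. The velocity $v_\infty$ follows from (\ref{vinf}). The greatest separation $r_*$ and the velocity $v$ allowed by the age of the universe follow from (\ref{vturn}) and (\ref{timing}).}
\label{tab}
\end{table}

The ceiling of 1,630~km/s survives two changes in our assumptions. First, take any Lagrangian $L(\phi,p)\ge0$, and rigid bodies of any shape with finite energies. The trial potential $\max(\phi_1,\phi_2)$ in (\ref{E}) gives $E[\rho_1+\rho_2]\ge E[\rho_1]+E[\rho_2]$, a counterpart of Teller's no-binding theorem \cite{Teller}. Thus $v_\infty^2\le2(1+\alpha)G_NM/r$, which again gives 1,630~km/s.

Second, suppose the nonlinearity resides in the attraction, so that all of (\ref{law}) comes from one attractive Bekenstein--Milgrom field. Its response is the increasing function
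\begin{equation}
Q(s)=(1+\alpha)s-P(s)=s+\alpha a_0\int_0^1te^{-t\xi}\,dt ,
\label{Q}
\end{equation}
and the potential energy of the pair is $-U_Q$. The response $P+Q$ is Newtonian, so (\ref{super}) gives $U_Q\le(1+\alpha)G_NM_1M_2/r-U_P$. The potential well is no deeper than before, and the upper bound in (\ref{vinf}) still holds.

Real clusters have not had time to fall from infinity. The timing argument \cite{KW} accounts for this, and has been applied to the Bullet Cluster in Newtonian and Milgromian dynamics \cite{Zhao,AM,Nusser}. An isolated pair of fixed masses leaves zero separation at the Big Bang, turns around at $r_*$, and collides head-on by the time $T$. By (\ref{force}), its speed on either leg obeys
\begin{equation}
v^2\le2\,[\Psi(r)-\Psi(r_*)],\qquad
\Psi(r)=\frac{G_NM}{r}\left[1+\alpha-\alpha\gamma^2e^{-r/(\gamma r_0)}\right].
\label{vturn}
\end{equation}
A positive cosmological constant adds an outward force and preserves this inequality. We have $-\Psi'=G_NM\Gamma(r)/r^2$, where
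\[
\Gamma(r)=1+\alpha-\alpha\gamma^2\left(1+\frac{r}{\gamma r_0}\right)e^{-r/(\gamma r_0)}
\]
is increasing. Hence $v^2\le2G_NM\Gamma(r_*)(1/r-1/r_*)$, and integrating $dr/v$ over both legs gives
\begin{equation}
\frac{r_*^3}{\Gamma(r_*)}\le\frac{2G_NMT^2}{\pi^2}.
\label{timing}
\end{equation}
The integral representation used in (\ref{Q}) shows that $\Gamma(r)/r^2$ decreases, so (\ref{timing}) bounds $r_*$ from above. We take $T=10.3$~Gyr, the age at the cluster's redshift of 0.296 in the standard expansion history. The last two columns of Table~\ref{tab} follow. None of the three pairs reaches 3,000~km/s at 4.6~Mpc. At 2.8~Mpc, on the other hand, the bound exceeds 3,200~km/s for both whole-cluster pairs, so it does not exclude the initial condition of \cite{LF}.

These conclusions have definite limits. Equation (\ref{field}) is unique within the stated class of static theories, but we have not derived it from the covariant STVG action. Theories in which additional scalar fields carry appreciable gradient energy lie outside that class. The velocities ignore the sizes of the clusters and the pull of surrounding matter, which can be significant \cite{Nusser}. Moreover, the target velocities come from simulations with Newtonian gravity and dark matter. Within these limits, two-body nonlinearity cannot supply the factor of two proposed in \cite{MT}. A merger simulation based on (\ref{field}), with whole-cluster masses and an initial speed obeying (\ref{vturn}), would show whether the velocity that MOG does allow is enough.

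\end{document}
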